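\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Vtw}{V_{\mathrm{tw}}}
\newcommand{\Vgenus}{V_{\mathrm{genus}}}
\newcommand{\fam}{\mathcal{F}_{\mathrm{genus}}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hb}{\widehat{\beta}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Unbreakable graphs with an excluded minor are almost rigid:\\
a polynomial threshold and an optimal number of labelings}
\author{Claude}
\date{Autonomous unpublished manuscript}

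\begin{document}
\maketitle

\begin{abstract}
Lokshtanov, Pilipczuk, Pilipczuk, and Saurabh proved that a $K_h$-minor-free graph satisfying a long chain of unbreakability conditions splits, in an isomorphism-invariant way, into a part of bounded treewidth and a part with a small invariant family of labelings. We show that a single condition suffices: $(q,k)$-unbreakability, where $k$ is polynomial in $h$ and $q$ is arbitrary. The first part then has treewidth at most $k+2h^{3/2}\sqrt q$, and the second has at most $12n$ labelings. The bound $12n$ is sharp, the dependence on $q$ is optimal, and $k$ cannot be less than $h-2$. We deduce this from a theorem that assumes no unbreakability: if a group of automorphisms preserves a haven of large order, then the pointwise stabilizer of some three vertices is normal, has index at most $12n$, and moves only a set that is thin relative to the haven.
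\end{abstract}

\section{Introduction}

On graphs excluding $K_h$ as a minor, \textsc{Graph Isomorphism} can be solved in polynomial time for every fixed $h$~\cite{Pon}, and even in time $n^{\mathrm{polylog}(h)}$~\cite{GNW}. Lokshtanov, Pilipczuk, Pilipczuk, and Saurabh~\cite{LPPSmain} gave a canonization algorithm with running time $f(h)\cdot n^{\Oh(1)}$. The structural core of their work is a rigidity theorem for unbreakable graphs~\cite{LPPS}, which we strengthen here.

A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$; its \emph{order} is $|A\cap B|$. The graph is \emph{$(q,k)$-unbreakable} if $\min(|A|,|B|)\leq q$ for all separations of order at most $k$. An object assigned to graphs is \emph{isomorphism-invariant} if every isomorphism $G_1\to G_2$ maps the object of $G_1$ to that of $G_2$.

Theorem~1.2 of~\cite{LPPS} assumes an \emph{unbreakability chain}. This means that $G$ is $(q_i,k_i)$-unbreakable for $i=0,\dots,\zeta$, where $k_0$ and $\zeta$ depend on the excluded minor and $k_i$ is a rapidly growing function of $q_{i-1}+k_{i-1}$. It computes an invariant partition $V(G)=\Vtw\uplus\Vgenus$ and an invariant family $\fam$ of labelings of $\Vgenus$. The treewidth of $G[\Vtw]$ is at most $F$ and $|\fam|\leq F\cdot n^{\Oh(1)}$, where $F$ is an unspecified computable function of the excluded minor and $\sum_iq_i$. We are not aware of any later improvement. Our main result removes the chain and makes both bounds explicit.

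\begin{theorem}\label{thm:main}
For every $h\geq5$ there is an integer $k=h^{\Oh(1)}$ such that the following holds for all $q\geq1$. To every $n$-vertex, $K_h$-minor-free, $(q,k)$-unbreakable graph $G$ one can assign a partition $V(G)=\Vtw\uplus\Vgenus$ and a nonempty family $\fam$ of bijections $\Vgenus\to[|\Vgenus|]$ so that
\begin{enumerate}[nosep]
\item the partition and the family are isomorphism-invariant;
\item $G[\Vtw]$ has treewidth at most $\tau:=k+2h^{3/2}\sqrt q$; and
\item $|\fam|\leq 12n$.
\end{enumerate}
Both can be computed in time $(f(h)+2^{\Oh(\tau^3)})\cdot n^{\Oh(1)}$, where $f$ is the function from~\cite{LPPSmain}. If $G$ also comes with an unbreakability chain as in~\cite{LPPS}, then $f(h)$ can be replaced by a computable function of $h$ and $\sum_iq_i$.
\end{theorem}

The value $k_0$ in~\cite{LPPS} may be increased freely, so Theorem~\ref{thm:main} implies the theorem of~\cite{LPPS}, including its running time. In Section~\ref{sec:lower} we show that $12n$ cannot be lowered, that $\sqrt q$ is optimal up to a factor polynomial in $h$, and that $k\geq h-2$ is necessary. Two questions remain open. We do not know whether polynomially many labelings suffice already for $k=\Oh(h)$. Also, we use the algorithm of~\cite{LPPSmain} as a black box, and its function $f$ is not known to be computable. The structural statements do not rely on~\cite{LPPSmain}.

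In a $3$-connected planar graph, some three vertices are fixed only by the identity, and there are fewer than $12n$ automorphisms. Theorem~\ref{thm:main} follows from an analogue of this fact for all minor-free graphs. Havens and wide sets are defined in Section~\ref{sec:prelims}. Informally, a haven points at one highly connected region of the graph, and a set is wide if it has large treewidth within that region.

\begin{theorem}\label{thm:group}
For every $h\geq5$ there is an integer $k=h^{\Oh(1)}$ with the following property. Let $G$ be an $n$-vertex $K_h$-minor-free graph, let $\beta$ be a haven of order at least $k$ in $G$, and let $\Gamma\leq\Aut(G)$ preserve $\beta$. Then there are three vertices whose pointwise stabilizer $\Psi$ in $\Gamma$ is normal in $\Gamma$, has index at most $12n$, and is such that the set of vertices moved by $\Psi$ is not $k$-wide.
\end{theorem}

Other work on symmetries of minor-free graphs concerns vertex-transitive graphs~\cite{Babai} and the composition factors of automorphism groups~\cite{GScW}. Three ideas in our proof come from~\cite{LPPS}: deleting the apices common to all near-embeddings, reducing maximal predongles, and showing that vortices affect a wall only locally. The polynomial bounds rest on the structure theorem of Gorsky, Seweryn, and Wiederrecht~\cite{GSW}.

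\section{Overview of the proof}

The proof in~\cite{LPPS} improves a near-embedding until its face-width is so large that the embedding is unique~\cite{ST96}. Each improvement creates new apices and calls for a stronger unbreakability assumption, and this is the source of the chain. We instead fix one arbitrary near-embedding. It need not be invariant, and we compensate by averaging over the group.

Call a set \emph{sparse} if it meets the central part of every large grid in only a few rows. Vortices are sparse, and so are the neighborhoods of non-apex vertices (Section~\ref{sec:sparse}). We delete the few vertices whose neighborhoods are not sparse and simplify what lies behind separators of size at most three. This yields an invariant $3$-connected graph $\hG$ (Section~\ref{sec:reduce}). In any large grid of $\hG$, all but a few horizontal strips are drawn in discs of the surface, together with everything attached to their interiors (Section~\ref{sec:flat}). We call such strips \emph{flat}. By Whitney's theorem, an automorphism that sends a strip to a flat strip is determined there by the images of three vertices.

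Let $\Psi$ consist of the automorphisms that fix some large grid pointwise, together with its neighbors. Any two large grids can be joined into a third one (Section~\ref{sec:link}). It follows that each element of $\Psi$ fixes most strips of \emph{every} large grid. Some strip is therefore fixed by more than half of $\Psi$, and hence by all of $\Psi$, so the vertices moved by $\Psi$ contain no large grid. Similarly, some strip is sent to a flat strip by $95\%$ of $\Gamma$, and this bounds the index of $\Psi$.

\section{Preliminaries}\label{sec:prelims}

Graphs are finite and simple, and we use the notation of~\cite{Diestel}. We fix $h\geq5$, and call a quantity \emph{polynomial} if it is at most $h^{\Oh(1)}$. For $X\subseteq V(G)$, the \emph{torso} $G\langle X\rangle$ is obtained from $G[X]$ by making $N(C)$ a clique for every component $C$ of $G-X$. A connected subgraph of $G$ meets $X$ in a set that is empty or connected in the torso.

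\subsection{Havens}

A \emph{haven} of order $k$ assigns to every $S\subseteq V(G)$ with $|S|<k$ a component $\beta(S)$ of $G-S$, so that $\beta(S')\subseteq\beta(S)$ whenever $S\subseteq S'$. A graph has a haven of order $k$ if and only if its treewidth is at least $k-1$~\cite{ST93}. An automorphism $g$ \emph{preserves} $\beta$ if $\beta(gS)=g\beta(S)$ for all $S$.

A set $D$ with $|N(D)|<k$ is \emph{small} if it is disjoint from $\beta(N(D))$. Every component of $G-S$ other than $\beta(S)$ is small. If $D$ is small and $|S|+|N(D)|<k$, then $\beta(S)\not\subseteq D$, because $\beta(S\cup N(D))\subseteq\beta(S)\cap\beta(N(D))$.

A set $J\subseteq V(G)$ is \emph{$k$-wide} if $G[J]$ has a haven $\beta'$ of order $k$ such that $\beta'(S\cap J)\subseteq\beta(S)$ for all $S\subseteq V(G)$ with $|S|<k$.

\subsection{Meshes}

An \emph{$a\times b$ mesh} consists of $a\geq2$ disjoint paths, the \emph{rows}, and $b\geq2$ disjoint paths, the \emph{columns}. Each row meets each column in a nonempty path, and these intersections occur in the natural order along all rows and columns. We always prune vertices of degree one. Thus a mesh is $2$-connected and has a natural plane drawing, whose inner faces are bounded by the \emph{bricks} and whose outer face is bounded by the \emph{perimeter}. Any choice of at least two rows and two columns gives a \emph{submesh}.

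A vertex of a mesh has \emph{position} $(i,j)$ if it lies on both row $i$ and column $j$, or on row $i$ strictly between columns $j$ and $j+1$, or on column $j$ strictly between rows $i$ and $i+1$. We call $i$ its \emph{level} and $j$ its \emph{offset}. The vertices with a common position form the branch sets of a minor model of the $a\times b$ grid. The rows and columns of a grid model are the corresponding unions of branch sets.

A mesh or grid model with $a$ rows and $b$ columns is \emph{controlled} by $\beta$ if, for every $S$ with $|S|<\min(a,b)$, all rows avoiding $S$ lie in $\beta(S)$. Then so do all columns avoiding $S$, and hence
\begin{equation}\label{eq:control}
\text{a connected set that avoids $S$ and meets more than $|S|$ rows or columns lies in $\beta(S)$.}
\end{equation}
Here ``rows or columns'' means more than $|S|$ of one kind. Control is inherited by submeshes, and is preserved by merging consecutive rows or columns of a model.

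A haven of order $3k$ defines a tangle of order $k$, and walls are meshes. So the polynomial grid theorem in its form for tangles reads as follows.

\begin{theorem}[\cite{CC}; see {\cite[Section 14]{KTW}}]\label{thm:grid}
There is a constant $c$ such that, for all $r\geq2$, every haven of order at least $r^c$ controls an $r\times r$ mesh.
\end{theorem}

\subsection{Near-embeddings and surfaces}

An \emph{$\alpha$-near-embedding} of $G$ consists of a set $A$ of at most $\alpha$ \emph{apices} and a decomposition of $G-A$ into edge-disjoint subgraphs: a graph $G_0$, at most $\alpha$ \emph{vortices}, and any number of \emph{dongles}. The vertices that a vortex or dongle shares with $G_0$ are its \emph{nodes}. We require the following.
\begin{itemize}[nosep]
\item $G_0$ is drawn in a surface $\Sigma$ of Euler genus at most $\alpha$, and contains every vertex that lies in two of the subgraphs.
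\item Each vortex and each dongle has a closed disc in $\Sigma$ that meets the drawing exactly in its nodes, all on the boundary. The discs have disjoint interiors.
\item Each dongle has at most three nodes.
\item The vortices are pairwise disjoint. Each has a path decomposition of adhesion at most $\alpha$ whose $i$-th bag contains the $i$-th node along its disc.
\end{itemize}
Let $V^*$ be the union of $A$, $V(G_0)$, and the adhesion sets of the vortices. The components of $G-V^*$ are the \emph{hanging parts}. Each lies in a dongle or in one bag of a vortex, and has at most $3\alpha+1$ neighbors. The near-embedding \emph{respects} $\beta$ if all hanging parts are small.

The next statement is the local structure theorem of Robertson and Seymour~\cite{RS16} with the polynomial bounds of~\cite{GSW} (see also~\cite[Proposition 4.1]{GSTW}), applied to a mesh given by Theorem~\ref{thm:grid}.

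\begin{theorem}\label{thm:lst}
There is a polynomial $\alpha\geq2$ such that every haven of order at least $4\alpha$ in a $K_h$-minor-free graph is respected by some $\alpha$-near-embedding.
\end{theorem}

We fix this $\alpha$. Call a graph \emph{almost embedded} if it is a subgraph of a graph that has a $(2\alpha+2)$-near-embedding with no dongles and with all bags of size at most $2\alpha+2$.

\begin{theorem}[Joret and Wood~\cite{JW}]\label{thm:jw}
There is $t=\Oh(\alpha^2)$ such that no almost embedded graph has a $K_t$ minor.
\end{theorem}

\begin{lemma}[{\cite[Lemma B.6]{Diestel}}]\label{lem:circles}
Consider $\alpha+1$ disjoint circles in a surface of Euler genus at most $\alpha$. If the closure of some component $D_0$ of their complement meets all of them, then one of them bounds a disc disjoint from $D_0$.
\end{lemma}

\section{Sparse sets}\label{sec:sparse}

In this section $G$ is a graph with a haven $\beta$, whose order exceeds all the polynomial quantities that appear.

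\begin{definition}
A set $Y\subseteq V(G)$ is \emph{$p$-sparse} if there is no controlled model of the $p\times(2p+1)$ grid in which every branch set of the middle column meets $Y$.
\end{definition}

\begin{lemma}\label{lem:paths}
Let $Y$ be $p$-sparse.
\begin{enumerate}[nosep,label=(\alph*)]
\item In a controlled grid model, fewer than $p$ rows contain a branch set that meets $Y$ and has at least $p$ columns on each side.
\item If $M$ is a controlled mesh with $b$ columns, then there are no $p$ disjoint, possibly trivial, $Y$--$M$ paths whose ends in $M$ have distinct levels and have offsets in $(p,b-p]$.
\end{enumerate}
\end{lemma}
\begin{proof}
If (a) fails, merging consecutive rows and the central columns gives a forbidden model. For (b), add each path to the branch set containing its end and apply (a).
\end{proof}

By (a), a $p$-sparse set is $p'$-sparse for all $p'\geq p$, and a union of $m$ sets that are $p$-sparse is $mp$-sparse. A single vertex is $2$-sparse. Put $p_0=2t^6+3\alpha+t+5$.

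\begin{lemma}\label{lem:vortex}
In an $\alpha$-near-embedding that respects $\beta$, the vertex set of each vortex is $p_0$-sparse, and so is $N(v)$ for each vertex $v$ that is not an apex.
\end{lemma}
\begin{proof}
Let $G^*=G\langle V^*\rangle$. It has a near-embedding with the same apices, no dongles, and bags of size at most $2\alpha+1$: restrict the bags to $V^*$, and draw the edges between the nodes of each dongle in its disc. We will add edges to $G^*$ so that it stays almost embedded but acquires a $K_t$ minor.

Suppose that a controlled $p_0\times(2p_0+1)$ model witnesses that the set in question is not sparse. Merge the middle column with the next $3\alpha+1$ columns. At least $t$ columns remain on each side. By~\eqref{eq:control}, no middle branch set now lies inside a hanging part, so one that meets a hanging part contains a neighbor of that part. Disregard the middle branch sets that contain an apex or the vertex $v$. At least $2t^6$ remain.

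We claim that there are vertices $z_1,\dots,z_m\in V^*$, with $m=t^6$, in distinct middle branch sets, such that either
\begin{enumerate}[nosep,label=(\roman*)]
\item all $z_i$ lie in one vortex, or
\item all $z_i$ are joined to $v$ by edges of $G^*$ drawn in the surface.
\end{enumerate}
Indeed, a remaining branch set that meets a vortex contains a vertex of $V^*$ in that vortex. This gives (i) if the set is a vortex, or if $v$ is a non-node vertex of a vortex. If $v$ were a non-node vertex of a dongle, every remaining branch set would contain one of its at most three nodes, which is impossible. Finally, let $v\in V(G_0)$. Each remaining branch set then meets the vortex containing $v$, if there is one, or contains a vertex as in (ii). One of the two cases occurs at least $m$ times.

In case (i), number the $z_i$ according to the first bag containing them. In case (ii), number them in the order of the edges around $v$, starting at the disc of the vortex containing $v$ if there is one. Then $G^*$ stays almost embedded when we add any set of edges $z_iz_j$ whose intervals $[i,j]$ are pairwise disjoint. In case (i), extend $z_i$ through the bags up to the first bag of $z_j$; every bag gains at most one vertex. In case (ii), make $v$ an apex, leaving a copy of it in its vortex if it has one, and draw $z_iz_j$ alongside the former path $z_ivz_j$.

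By the Erd\H{o}s--Szekeres theorem, we can choose $t\binom t2$ of the $z_i$ whose indices are monotone from the top row to the bottom row. Split their rows into $\binom t2$ consecutive groups of $t$ rows, one group for each pair from $[t]$. Route $t$ disjoint connected sets $L_1,\dots,L_t$ along the rows of the first group, then back along the rows of the second group, and so on. Between groups they make nested turns in $t$ columns, alternately on the right and on the left. Each $L_i$ contains exactly one chosen vertex from each group. In the group for the pair $\{i,j\}$, join the chosen vertices of $L_i$ and $L_j$ by a new edge. By monotonicity, the intervals of the new edges are disjoint. The sets $L_i\cap V^*$ are connected in $G^*$ and are now pairwise adjacent. This contradicts Theorem~\ref{thm:jw}.
\end{proof}

\section{Universal apices and dongles}\label{sec:reduce}

From now until the end of Section~\ref{ss:group}, $G$, $\beta$, and $\Gamma$ are as in Theorem~\ref{thm:group}. We may assume that $\beta$ has order exactly $k$. The value of $k$ is fixed in Section~\ref{ss:group}, and exceeds all the other polynomial quantities.

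Let $A^*$ be the set of vertices whose neighborhood is not $p_0$-sparse. This set is $\Gamma$-invariant, and $|A^*|\leq\alpha$ by Theorem~\ref{thm:lst} and Lemma~\ref{lem:vortex}. Let $H=G-A^*$, with the haven $S\mapsto\beta(S\cup A^*)$.

Call $X\subseteq V(H)$ \emph{admissible} if every component of $H-X$ is small and has at most three neighbors in $H$, and $H\langle X\rangle$ is a $3$-connected minor of $H$. For such $X$, the formula
\[ \hb(S)=\beta(S\cup A^*)\cap X \]
defines a haven of order $k-\alpha-3$ in $H\langle X\rangle$. The set $\hb(S)$ is nonempty because the components of $H-X$ are small.

The analysis of maximal predongles in the next proof is taken from~\cite{LPPS}; we include it for completeness.

\begin{lemma}\label{lem:reduce}
There is a $\Gamma$-invariant admissible set $X$ such that $\hG=H\langle X\rangle$ has the following property: for every set $S$ of three vertices, contracting $\hb(S)$ to a single vertex gives a planar graph.
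\end{lemma}
\begin{proof}
Consider the canonical decomposition of $H$ along separations of order at most two~\cite{Tutte}. The haven points to a unique bag. Its torso has a haven of large order, so it is a $3$-connected component of $H$. This bag is admissible and $\Gamma$-invariant. Let $X$ be a minimal $\Gamma$-invariant admissible set.

A \emph{predongle} is a nonempty small set in $\hG$ with at most three neighbors. By $3$-connectivity it has exactly three, and each of its components is adjacent to all of them. Let $D,D'$ be distinct maximal predongles. Their union is small, since it avoids $\hb(N(D)\cup N(D'))$. So $|N(D\cup D')|\geq4$ by maximality, and therefore
\[ |N(D)\cap N(D')|+|N(D)\cap D'|+|N(D')\cap D|=6-|N(D\cup D')|\leq2 . \]
The three sets on the left cover $N(D\cap D')$, so $D\cap D'=\emptyset$ by $3$-connectivity. The inequality also shows that at most one edge joins $D$ to $D'$.

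For a maximal predongle $D$, write $N(D)=\{u_1,u_2,u_3\}$. If $u_i$ lies in another maximal predongle, let $v_i$ be its unique neighbor in $D$; otherwise let $v_i=u_i$. Put $D^\circ=D\setminus\{v_1,v_2,v_3\}$. The sets $D^\circ$ are small, disjoint, and pairwise nonadjacent, and $N(D^\circ)\subseteq\{v_1,v_2,v_3\}$.

Suppose that $|D^\circ|\geq2$. Then $\hG[N[D^\circ]]$ has a $K_3$ minor rooted at $v_1,v_2,v_3$. Indeed, otherwise there is a vertex $x$ such that each component of $\hG[N[D^\circ]]-x$ contains at most one root~\cite{WL}, and a vertex of $D^\circ\setminus\{x\}$ would be cut off by $x$ and one root. Now remove from $X$ all sets $D^\circ$ of size at least two, obtaining a $\Gamma$-invariant set $X'$. The graph $H\langle X'\rangle=\hG\langle X'\rangle$ is $3$-connected and is a minor of $\hG$. Each new component of $H-X'$ is small and has neighborhood $N(D^\circ)$ for some $D$. So $X'$ is admissible, contrary to the minimality of $X$. Hence $|D^\circ|\leq1$ for all $D$.

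By maximality of $D$, we have $\hb(N(D))=X\setminus N[D]$. Let $P_D$ be the graph obtained by contracting this set. If $|D|=1$, then $P_D$ is a proper subgraph of $K_5$. If $|D|\geq2$, then the $v_i$ are distinct, because $v_1=v_2$ would let $\{v_1,u_3\}$ cut off $D\setminus\{v_1\}$. In this case $P_D$ is a minor of the triangular prism with a vertex added in each triangular face. So $P_D$ is always planar.

Finally, let $|S|=3$. If $\hG-S$ is connected, the contraction has four vertices. Otherwise $X\setminus(S\cup\hb(S))$ is a predongle with neighborhood $S$, and it lies in a maximal predongle $D$. Then $\hb(N(D))\subseteq\hb(S)$, so the contraction is a minor of $P_D$.
\end{proof}

We fix $X$, $\hG$, and $\hb$. The graph $\hG$ is $3$-connected and $K_h$-minor-free, and $\Gamma$ acts on it preserving $\hb$.

\begin{lemma}\label{lem:transfer}
\begin{enumerate}[nosep,label=(\alph*)]
\item In $\hG$, the neighborhood of every vertex is $9p_0$-sparse.
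\item If $J$ is $k$-wide in $G$, then $J\cap X$ is $(k-\alpha-3)$-wide in $\hG$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that a model in $\hG$ witnesses the contrary for $v\in X$. Keep $4p_0$ consecutive rows that avoid $v$. Choose a spanning tree of each branch set and one edge for each edge of the grid, and call these edges \emph{used}. The used edges contain no triangle. So for each component $C$ of $H-X$, the used edges inside $N_H(C)$, if any, have a common end. Adding each such $C$ to the branch set of a common end lifts the model to $G$.

Each middle branch set contains a neighbor $x$ of $v$ in $\hG$. If $xv\notin E(G)$, let this branch set \emph{request} a component $C$ with $x,v\in N_H(C)$. Such a $C$ has at most two neighbors other than $v$. It is therefore requested at most twice, and it may be added to either requesting branch set without harming the lift. Doing so, we make at least $2p_0$ middle branch sets meet $N_G(v)$.

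It remains to check control for $S\subseteq V(G)$ with $|S|<p_0$. Let $\widehat S$ consist of $S\cap X$ and the sets $N_H(C)$ for all components $C$ of $H-X$ that meet $S$. Then $|\widehat S|<3p_0$. The set $\beta(\widehat S\cup A^*)$ avoids $S$, so it lies in $\beta(S)$. One of the $4p_0$ rows avoids $\widehat S$ and thus lies in $\hb(\widehat S)$, so its lift lies in $\beta(S)$. Some lifted column avoids $S$, and connects this row to all other lifted rows avoiding $S$. After merging rows and columns, we conclude that $N_G(v)$ is not $p_0$-sparse. This contradicts $v\notin A^*$.

(b) Let $\beta'$ witness that $J$ is wide, let $S\subseteq X$ with $|S|<k-\alpha-3$, and put $Z=\beta'((S\cup A^*)\cap J)$. If $Z$ lay in a component $C$ of $H-X$, then $\beta'((S\cup A^*\cup N_H(C))\cap J)$ would lie in both $C$ and $\beta(A^*\cup N_H(C))$, although $C$ is small. So $Z\cap X$ is nonempty. It is connected in $\hG[J\cap X]-S$ and lies in $\hb(S)$. The components of $\hG[J\cap X]-S$ containing these sets form the required haven.
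\end{proof}

\section{Flat strips}\label{sec:flat}

Until the end of Section~\ref{ss:group}, meshes, neighborhoods, and control refer to $\hG$ and $\hb$. Fix an $\alpha$-near-embedding of $\hG$ that respects $\hb$, with apex set $A$ and surface $\Sigma$. Let $Y$ consist of $N[A]$ and all vertices of vortices. By Lemmas~\ref{lem:vortex} and~\ref{lem:transfer}, the set $Y$ is $p$-sparse for $p=27\alpha p_0$.

A hanging part of a dongle is \emph{dirty} if it meets $Y$, that is, if it has a neighbor in $A$. Let $G_1$ be obtained from $\hG$ by deleting $A$, the dirty parts, and all edges and non-node vertices of vortices. Then:
\begin{equation}\label{eq:drawn}
\text{$G_1$ contains every edge that has an end outside $Y$ and no end in a dirty part.}
\end{equation}

We extend the given drawing in $\Sigma$ to all of $G_1$. Consider a dongle with node set $S$. If it has no hanging part left, only edges between its nodes need to be drawn in its disc. Otherwise $|S|=3$, its remaining hanging parts are components of $\hG-S$ other than $\hb(S)$, and $\hb(S)$ is adjacent to all three nodes. By Lemma~\ref{lem:reduce}, the rest of the dongle can be drawn in its disc with the nodes on the boundary. We fix the resulting drawing of $G_1$.

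Put $w=1000p^3$.

\begin{definition}
Let $M$ be a mesh with $b\geq2w+3$ columns. A \emph{strip} of $M$ is a submesh $T$ formed by at least three consecutive rows and the columns $w+1,\dots,b-w$. Let $\partial T$ be its perimeter. Its \emph{interior} $B_T$ is the component of $\hG-V(\partial T)$ containing $T-V(\partial T)$. The strip is \emph{flat} if $\partial T$, $B_T$, and all edges with an end in $B_T$ belong to $G_1$ and are drawn in a closed disc bounded by $\partial T$.
\end{definition}

Strips and interiors are defined without reference to the drawing. Thus, for $g\in\Gamma$, the image $gT$ is a strip of $gM$ and $B_{gT}=gB_T$. Flatness need not be preserved by $g$.

\begin{lemma}\label{lem:flat}
Among any pairwise disjoint strips of a controlled mesh $M$, fewer than $w$ are not flat.
\end{lemma}
\begin{proof}
Suppose that $w$ of them are not flat, and discard the others.

\emph{Step 1: avoiding $Y$.} By Lemma~\ref{lem:paths}, fewer than $p$ levels contain a vertex of $Y$ with offset in $(p,b-p]$. So some interval of rows free of these levels contains at least $999p^2$ strips. Let $M_1$ be formed by these rows and the columns $p+1,\dots,b-p$. Then $M_1$ avoids $Y$. Let $b_1=b-2p$. In the next step, positions refer to $M_1$.

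\emph{Step 2: avoiding dirty parts.} Let $C$ be a dirty part meeting $M_1$. It has at most $\alpha+3<p$ neighbors, so by~\eqref{eq:control} it contains no row or column of $M_1$. As $M_1$ avoids $A$, each row or column meeting $C$ passes through one of the at most three nodes adjacent to $C$. Since $M_1$ is $2$-connected, each component of $M_1\cap C$ is adjacent in $M_1$ to at least two of these nodes. Together with its neighbors in $M_1$, the graph $M_1\cap C$ therefore forms a connected subgraph of $M_1$ that meets at most three rows and three columns. Hence the levels of its vertices differ by at most $3$, and so do their offsets.

Suppose that $7p$ levels contain a vertex that lies in a dirty part and has offset in $(p+3,b_1-p-3]$. Choose $p$ of these levels that pairwise differ by at least $7$. The corresponding dirty parts are distinct, and each contains a $Y$--$M_1$ path. These paths contradict Lemma~\ref{lem:paths}. So there are fewer than $7p$ such levels, and some interval of rows free of them contains at least $100p$ strips. Let $M_2$ be the submesh of $M_1$ formed by these rows and all but the first and last $p+3$ columns. It avoids $Y$ and all dirty parts, so $M_2\subseteq G_1$. Each strip has more than $p$ columns of $M_2$ on each side.

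\emph{Step 3: finding discs.} Discard the first strip, the last strip, and every second one of the others. At least $49p$ remain. Call a brick \emph{facial} if it bounds a disc in $\Sigma$ whose interior avoids $M_2$. Suppose that $\alpha+1$ remaining strips contain a nonfacial brick, and choose one in each. These bricks avoid the perimeter of $M_2$ and are separated by entire rows. So deleting their vertices from $M_2$ leaves a connected graph adjacent to each of them. By Lemma~\ref{lem:circles}, one of them is facial, a contradiction.

Hence at least $48p$ strips have only facial bricks. For each such strip $T$, the discs of its bricks glue to a closed disc $\Delta_T$ bounded by $\partial T$, with $\Delta_T\cap M_2=T$. The discs $\Delta_T$ are pairwise disjoint.

\emph{Step 4: the contradiction.} Let $T$ be one of these strips. If $B_T$ avoided $Y$ and all dirty parts, then by~\eqref{eq:drawn} it would be drawn inside $\Delta_T$ with all its incident edges, and $T$ would be flat. So we can take a shortest path in $B_T$ from $T-V(\partial T)$ to $Y$ or to a dirty part. By~\eqref{eq:drawn} it is drawn inside $\Delta_T$, except for its last edge and vertex if it ends in a dirty part. In that case, extend it within the dirty part until it reaches $Y$.

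We obtain a $Y$--$M_2$ path for each of the $48p$ strips. Two of these paths can meet only in a dirty part. Each dirty part is entered by at most three of them, since they enter it from distinct nodes. So $p$ of the paths are disjoint, which contradicts Lemma~\ref{lem:paths}.
\end{proof}

Let $K_T$ consist of $\partial T$, $B_T$, all edges with an end in $B_T$, and a new vertex adjacent to all of $\partial T$. This graph is $3$-connected: it contains a wheel with rim $\partial T$, and every vertex of $B_T$ has a fan of three paths to $\partial T$ because $\hG$ is $3$-connected. If $gT$ is flat for some $g\in\Gamma$, then $K_T\cong K_{gT}$ is planar. By Whitney's theorem its embedding is unique. In that case we can speak of \emph{consecutive} neighbors of a vertex of $B_T$. Whenever $gT$ is flat, $g$ maps them to neighbors that are consecutive in the drawing in $\Sigma$.

\begin{lemma}\label{lem:flag}
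Let $T$ be a strip and let $g,g'\in\Gamma$ be such that $gT$ and $g'T$ are flat. If $g$ and $g'$ agree on a vertex of $B_T$ and on two consecutive neighbors of it, then they agree on $N[B_T]$.
\end{lemma}
\begin{proof}
The map $\varphi=g'g^{-1}$ induces an isomorphism $K_{gT}\to K_{g'T}$, and so preserves their facial walks. At the vertices of $B_{gT}$ and $B_{g'T}$, the cyclic orders of edges in these plane graphs are those of the drawing in $\Sigma$.

Suppose that $\varphi$ fixes $x\in B_{gT}$ and two consecutive neighbors of $x$. It preserves the cyclic order at $x$ up to reversal, so it fixes all neighbors of $x$. Let $y\in B_{gT}$ be one of them, and let $x'xyy'$ be a segment of a facial walk of $K_{gT}$. Its image $x'xy\varphi(y')$ is a segment of a facial walk of $K_{g'T}$. Both are segments of facial walks in $\Sigma$. Since $x$ has degree at least three, $x'xy$ has only one such continuation, so $\varphi(y')=y'$. Thus $\varphi$ fixes $y$ and its consecutive neighbors $x,y'$. The lemma follows because $B_{gT}$ is connected.
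\end{proof}

\section{Linking two meshes}\label{sec:link}

The following is a routing argument of the kind that is common in proofs of grid theorems.

\begin{lemma}\label{lem:link}
Let $a\geq2$ and $r=100a^3$, and let $U,U'$ be disjoint controlled $r\times r$ meshes. Then there is a controlled $a\times2a$ mesh whose first $a$ columns lie in $U$ and whose last $a$ columns lie in $U'$.
\end{lemma}
\begin{proof}
A \emph{band} of a mesh is the union of $a$ consecutive rows and the segments of the columns between them.

\begin{claim}\label{cl:band}
Let $M$ be an $r\times r$ mesh in a graph, let $Z$ be a set of vertices outside $M$, and let $\ell\leq8a^2$. Suppose that no set of fewer than $4\ell$ vertices separates $Z$ from a row that it avoids. Then there are a band $M'$ and $\ell$ disjoint $Z$--$M'$ paths that enter $M'$ along distinct columns, either all through its top row or all through its bottom row.
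\end{claim}
\begin{proof}
For each $i$, add a vertex $x_i$ adjacent to all vertices of level $i$. A set of fewer than $4\ell$ vertices avoids both $x_i$ and row $i$ for some $i$. So Menger's theorem gives $4\ell$ disjoint paths from $Z$ to $\{x_1,\dots,x_r\}$. Choose them with minimum total length. Then they avoid level $i$ whenever $x_i$ is unused. Deleting the $x_i$, we get $4\ell$ disjoint paths that end in distinct levels and meet no other level. Since $r\geq4\ell+(4\ell+1)a$, they avoid some band $M'$.

Consider the union of $M$ and these paths. A set of fewer than $2\ell$ vertices avoids one of the paths together with the level in which it ends, and also avoids some column. So it does not separate $Z$ from $M'$, and the union contains $2\ell$ disjoint $Z$--$M'$ paths. The only edges of the union that leave $M'$ are column edges at its top and bottom rows. Half of the paths use the same one of these two rows.
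\end{proof}

Let $Z$ contain one vertex from each row of $U$. Since both meshes are controlled, Claim~\ref{cl:band} applies to $U'$ and $Z$ with $\ell=8a^2$. We get a band $M'$ of $U'$ and $8a^2$ paths. Let $Z'$ be the set of their ends in $M'$.

Now delete $V(M')\setminus Z'$. In the remaining graph, a set of fewer than $4a^2$ vertices avoids one of these paths together with the row of $U$ in which it starts, and also avoids a column of $U$. So the claim applies to $U$ and $Z'$ with $\ell=a^2$. We get a band $M''$ of $U$ and $a^2$ disjoint $Z'$--$M''$ paths. Extend each along the columns at its two ends, across $M'$ and across $M''$. By the Erd\H{o}s--Szekeres theorem, some $a$ of the extended paths occur in the two bands in the same or in opposite order. Take these as rows, and take the rows of $M''$ and of $M'$ as columns. This is an $a\times2a$ mesh of the required form.

If $|S|<a$, then one of its first $a$ columns avoids $S$. That column meets $a$ columns of $U$, so it lies in $\hb(S)$ by~\eqref{eq:control}. Hence the new mesh is controlled.
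\end{proof}

\section{Wrap-up}

\subsection{Proof of Theorem~\ref{thm:group}}\label{ss:group}

Put $a=6w+3$, $r=100a^3$, and $R=30w(r+2)$. Let $k=R^c+24\alpha$, where $c\geq1$ is the integer constant from Theorem~\ref{thm:grid}. Then $k$ is polynomial.

A \emph{large mesh} is a controlled $R\times R$ mesh in $\hG$. One exists by Theorem~\ref{thm:grid}. A large mesh has $30w$ disjoint strips with $r+2$ rows each, which we call its \emph{blocks}. The interior of each block contains a controlled $r\times r$ mesh. Define
\[ \Psi=\{g\in\Gamma : g\text{ fixes $N[V(U)]$ pointwise for some controlled $r\times r$ mesh $U$}\}. \]

\begin{lemma}\label{lem:spread}
Let $g\in\Psi$, and let $T$ be a block of a large mesh such that $T$ and $gT$ are flat. Then $g$ fixes $N[B_T]$ pointwise.
\end{lemma}
\begin{proof}
Let $U$ witness that $g\in\Psi$, and let $U'\subseteq B_T$ be a controlled $r\times r$ mesh. By Lemma~\ref{lem:flag}, applied to $g$ and the identity, it suffices to find a vertex of $U'$ that $g$ fixes together with all its neighbors. If $U$ meets $U'$, any common vertex will do.

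Otherwise let $W$ be the mesh from Lemma~\ref{lem:link}. It has $2w+1$ disjoint strips with three rows each. The interior of each contains a vertex of $U$, on column $a$, and a vertex of $U'$, on column $a+1$. By Lemma~\ref{lem:flat}, applied to $W$ and to $gW$, one of these strips $T'$ is such that $T'$ and $gT'$ are both flat. As $B_{T'}$ meets $U$, Lemma~\ref{lem:flag} shows that $g$ fixes $N[B_{T'}]$ pointwise. As $B_{T'}$ also meets $U'$, we are done.
\end{proof}

\begin{lemma}
$\Psi$ is a normal subgroup of $\Gamma$.
\end{lemma}
\begin{proof}
It contains the identity and is closed under conjugation. Let $g,g'\in\Psi$. By Lemma~\ref{lem:flat}, a large mesh has a block $T$ such that $T$, $gT$, and $g'T$ are all flat. By Lemma~\ref{lem:spread}, $gg'$ fixes $N[B_T]$ pointwise, so $gg'\in\Psi$.
\end{proof}

\begin{lemma}\label{lem:average}
Every large mesh has a block $T$ such that $\Psi$ is the pointwise stabilizer of $N[B_T]$ in $\Gamma$, and $gT$ is flat for at least $0.95|\Gamma|$ elements $g\in\Gamma$.
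\end{lemma}
\begin{proof}
For each $g\in\Gamma$, fewer than $w$ blocks $T$ have a nonflat image $gT$. By double counting, fewer than $2w$ blocks have a nonflat image under at least half of $\Psi$, and fewer than $20w$ have a nonflat image under more than $5\%$ of $\Gamma$. Fewer than $w$ blocks are themselves not flat. Let $T$ be a block of none of these three kinds.

By Lemma~\ref{lem:spread}, the elements of $\Psi$ that fix $N[B_T]$ pointwise make up more than half of $\Psi$. They form a subgroup, so they make up all of $\Psi$. Conversely, every element of $\Gamma$ that fixes $N[B_T]$ pointwise lies in $\Psi$ by definition.
\end{proof}

Let $J$ be the set of vertices of $G$ moved by $\Psi$. If $J$ were $k$-wide, then by Lemma~\ref{lem:transfer}(b) and Theorem~\ref{thm:grid} there would be a large mesh with all its vertices in $J$. By Lemma~\ref{lem:average}, $\Psi$ fixes a vertex of this mesh, a contradiction.

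It remains to find the three vertices and bound the index. Take a block $T$ as in Lemma~\ref{lem:average}, and let $\Lambda=\{g\in\Gamma: gT\text{ is flat}\}$. Choose $v\in B_T$ and two consecutive neighbors $u,u'$ of $v$. Let $\nu$ be the number of distinct triples $(gv,gu,gu')$ with $g\in\Lambda$. By Lemma~\ref{lem:flag}, elements of $\Lambda$ that give the same triple lie in the same coset of $\Psi$. Hence
\begin{equation}\label{eq:index}
0.95\,[\Gamma:\Psi]\leq\nu .
\end{equation}
The pointwise stabilizer $\Psi'$ of $v,u,u'$ contains $\Psi$, and $\nu\leq[\Gamma:\Psi']$. So $[\Psi':\Psi]\leq1/0.95<2$, which means that $\Psi'=\Psi$.

Let $d$ be the degree of $v$ in $\hG$, and let $O=\{gv:g\in\Lambda\}$. Each vertex of $O$ has degree $d$ in $G_1$, and has $2d$ ordered pairs of consecutive neighbors in the drawing. Thus $\nu\leq2d|O|$.

Suppose first that $d\leq6$. Let $\Gamma_v$ be the stabilizer of $v$, so that $|O|\leq[\Gamma:\Gamma_v]\leq n$. By~\eqref{eq:index}, $[\Gamma_v:\Psi]\leq12/0.95<13$. This index is an integer, so $[\Gamma:\Psi]\leq12n$.

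Now suppose that $d\geq7$. By Euler's formula, a subgraph of $G_1$ with $x$ vertices has at most $3x+3\alpha$ edges. Therefore
\[ d|O|\leq|E(G_1[O])|+|E(G_1)|\leq3|O|+3n+6\alpha , \]
and so $d|O|\leq\frac74(3n+6\alpha)$. Since $n\geq k\geq24\alpha$, we get $\nu\leq10.5n+21\alpha\leq11.4n$. By~\eqref{eq:index}, again $[\Gamma:\Psi]\leq12n$. This proves Theorem~\ref{thm:group}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Let $k$ be as in Theorem~\ref{thm:group}. We use the theorem of Alon, Seymour, and Thomas~\cite{AST} that a $K_h$-minor-free graph with $x$ vertices has treewidth at most $h^{3/2}\sqrt x$. If $n\leq3q+k$, it gives $G$ treewidth at most $k+h^{3/2}\sqrt{3q}\leq\tau$. In this case we take $\Vtw=V(G)$, and $\fam$ consists of the empty labeling.

Assume that $n>3q+k$, and let $|S|<k$. By unbreakability, at most one component of $G-S$ has more than $q$ vertices. There is such a component, as otherwise the components could be split into two groups with more than $q$ vertices each. Call it $\beta(S)$. Then $\beta$ is a haven of order $k$ preserved by $\Gamma=\Aut(G)$.

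Every set $J$ that induces a graph of treewidth greater than $\tau$ is $k$-wide. To see this, take a haven $\beta'$ of order greater than $\tau+1$ in $G[J]$. For $|S|<k$, the component $\beta'(S\cap J)$ inherits a haven of order greater than $\tau+1-k$, so its treewidth exceeds $2h^{3/2}\sqrt q$. It therefore has more than $q$ vertices, and lies in $\beta(S)$.

Call a triple of vertices \emph{valid} if its pointwise stabilizer is normal in $\Gamma$, has index at most $12n$, and moves a set of vertices inducing a graph of treewidth at most $\tau$. By Theorem~\ref{thm:group}, a valid triple exists.

Let $\lambda\colon V(G)\to[n]$ be a canonical labeling of $G$. Take the valid triple that is lexicographically first under $\lambda$, and let $\Psi$ be its pointwise stabilizer. Let $\Vtw$ be the set of vertices moved by $\Psi$, and let $\Vgenus$ be its complement. For $g\in\Gamma$, number the vertices $x\in\Vgenus$ in increasing order of $\lambda(gx)$. These numberings form $\fam$.

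Since $\Psi$ is normal, the partition is $\Gamma$-invariant, and then so is $\fam$. The group $\Psi$ fixes $\Vgenus$ pointwise, so $|\fam|\leq[\Gamma:\Psi]\leq12n$. For isomorphic graphs, the isomorphism that matches their canonical labelings maps one output to the other. Any other isomorphism differs from it by an automorphism. So the output is isomorphism-invariant.

We turn to the running time. The algorithm of~\cite{LPPSmain} computes $\lambda$ in time $f(h)\cdot n^{\Oh(1)}$. Generators of $\Gamma$ are obtained in the standard way from $n^{\Oh(1)}$ isomorphism tests on copies of $G$ with individualized vertices. We encode the $i$-th individualized vertex by attaching $i\cdot n$ leaves to it, which creates no $K_h$ minor. Stabilizers, normality, indices, and the at most $12n$ coset representatives are computed in polynomial time~\cite{Seress}. Each of the at most $n^3$ treewidth tests takes time $2^{\Oh(\tau^3)}n$~\cite{Bodlaender}.

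If an unbreakability chain is given, every vertex-colored version of $G$ can be canonized as follows instead. Compute the partition and the family of~\cite{LPPS}. For each labeling in that family, additionally color each vertex of the bounded-treewidth part by the labels of its neighbors in the other part, and canonize the resulting colored graph of bounded treewidth~\cite{GNSW}. Keep the labeling of $G$ that gives the lexicographically smallest colored graph. The dependence on $h$ and $\sum_iq_i$ is then computable. \qed

\section{Lower bounds}\label{sec:lower}

In this section we consider an arbitrary invariant partition $V(G)=\Vtw\uplus\Vgenus$ and an arbitrary nonempty invariant family $\fam$ of labelings of $\Vgenus$. The size of $\fam$ is at least the number of permutations that $\Aut(G)$ induces on $\Vgenus$.

\begin{proposition}
\begin{enumerate}[nosep,label=(\alph*)]
\item For every $k$ there are arbitrarily large $K_8$-minor-free $(k^2,k)$-unbreakable graphs in which $G[\Vtw]$ has treewidth at least $\sqrt n$ or $|\fam|\geq12n$.
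\item For all $k,s\geq1$ and $q=k^2(2s^2+1)$, there are arbitrarily large planar $(q,k)$-unbreakable graphs in which $G[\Vtw]$ contains the $s\times s$ grid or $|\fam|\geq2^{n/(2s^2+1)}$.
\item For every $h\geq5$ and every sufficiently large $\ell$, there is a $K_h$-minor-free $(h-3,h-3)$-unbreakable graph with $\Oh(\ell^3+h)$ vertices in which $G[\Vtw]$ has treewidth at least $\ell-3$ or $|\fam|\geq\ell!$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $m>k$, every graph with a spanning $m\times m$ grid is $(k^2,k)$-unbreakable. Indeed, the rows and columns avoiding a separator of size at most $k$ form a connected subgraph, and they cover all but at most $k^2$ vertices.

(a) Take the triangular lattice on $\mathbb Z_m\times\mathbb Z_m$ for large $m$. It is toroidal, and hence $K_8$-minor-free. Its treewidth is at least $m=\sqrt n$. It is vertex-transitive, so $\Vtw$ is everything or empty. The translations and the twelve symmetries of the lattice about a vertex give $12n$ automorphisms.

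(b) Take the $m\times m$ grid. To each vertex attach two copies of the $s\times s$ grid, each by one edge to a corner. By the argument above, applied to the vertices together with their attached copies, this graph is $(q,k)$-unbreakable. If no copy lies in $\Vtw$, then the $m^2$ independent swaps of copies induce $2^{m^2}$ permutations of $\Vgenus$.

(c) Take $\ell$ copies of a planar triangulation with $\Oh(\ell^2)$ vertices and treewidth at least $\ell$, and glue them along a fixed triangle. The result is $3$-connected and $K_5$-minor-free. Adding $h-5$ universal vertices gives an $(h-2)$-connected $K_h$-minor-free graph, which is thus $(h-3,h-3)$-unbreakable. If $G[\Vtw]$ has treewidth less than $\ell-3$, then $\Vgenus$ meets every copy outside the triangle. Permuting the copies then induces $\ell!$ permutations of $\Vgenus$.
\end{proof}

Thus the bound $12n$ in Theorem~\ref{thm:main} is sharp for $h\geq8$. If only polynomially many labelings are allowed, then treewidth $\Omega(\sqrt q/k)$ is unavoidable, and no bound on the treewidth in terms of $h$ and $q$ holds for $k\leq h-3$.

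\end{document}
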